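\documentclass{amsart}

\usepackage{enumerate, amsmath, amsfonts, amssymb, amsthm, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\svs}{\vspace{.2cm}}

\begin{document}

\title{Polytopality and minimum degree of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a large minimum degree is enough to make a graph the graph of a convex polytope. Every graph with $n$ vertices and minimum degree at least $n-cn^{2/3}(\log n)^{-4/3}$ is the graph of a simplicial polytope. The exponent $2/3$ is best possible, even if non-simplicial polytopes are allowed.

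We deduce that the random graph $G(n,p)$ becomes polytopal at $1-p=n^{-1/3+o(1)}$, and we determine the dimensions of its realizations up to logarithmic factors. We also show that every graph on $n$ vertices becomes polytopal after adding $O(\sqrt n)$ universal vertices, where the exponent is again optimal.
\end{abstract}

\maketitle

Which graphs are graphs of convex polytopes? In dimension three the answer is Steinitz' Theorem~\cite{Ste22}: they are the planar $3$-connected graphs. In higher dimension, the general results are necessary conditions, such as those of Balinski~\cite{Bal61}, Klee~\cite{Kle64} and Barnette~\cite{Bar67}. Pfeifle, Pilaud and Santos~\cite{PPS12} gave infinite families of non-polytopal graphs that pass these three tests, and studied the \defn{polytopality range} of a graph, the set of dimensions in which it can be realized.

Positive results, on the other hand, concern highly structured graphs: complete graphs, graphs of cubes~\cite{JZ00}, graphs of cross-polytopes~\cite{BLN13}, or certain Cartesian products~\cite{MPP11,PPS12}. We refer to~\cite{Bay17} for a survey. Even complete multipartite graphs are poorly understood. Espenschied~\cite{Esp14} conjectured that they are never polytopal if some part has more than two vertices, and Firsching~\cite{Fir20} found counterexamples on nine vertices by computer enumeration. We are not aware of any earlier result which decides, say, whether the complement of every large cubic graph is polytopal.

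\svs
The main result of this paper is a sufficient condition for polytopality which, like Dirac's condition for Hamiltonicity~\cite{Dir52}, only involves the degrees. Let $\Delta^*(n)$ be the largest integer such that all graphs with $n$ vertices and minimum degree at least $n-1-\Delta^*(n)$ are polytopal. We prove that
\[
c\,n^{2/3}(\log n)^{-4/3}\;\le\;\Delta^*(n)\;\le\;C\,n^{2/3}(\log n)^{2/3}
\]
for large~$n$. In other words, one can delete from the complete graph any set of edges with maximum degree slightly below $n^{2/3}$ and still have the graph of a polytope, and this fails slightly above~$n^{2/3}$.

The first part of the paper deals with the upper bound. In Section~\ref{subsec:necessary} we bound the dimension of a polytope in terms of the clique number of its graph, and we recall the bound of Goodman and Pollack~\cite{GP86} and Alon~\cite{Alo86a} on the number of polytopes of small dimension. Together they produce very dense non-polytopal graphs in Section~\ref{subsec:densenon}. They also show, in Section~\ref{subsec:randomnon}, that almost no graph is polytopal.

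\svs
The second part contains the construction. Its key ingredient, obtained from a deformed cube in Section~\ref{subsec:cubes}, is a polytope with $O(s)$ facets on which one affine function can store $s^2$ bits. We use it in Sections~\ref{subsec:bipartite} and~\ref{subsec:joins} to turn suitable coverings of a graph by bipartite subgraphs into realizations, and we find such coverings for dense graphs in Section~\ref{subsec:coverings}. In Section~\ref{subsec:universal} we show that an arbitrary graph on $n$ vertices becomes polytopal after adding $O(\sqrt n)$ universal vertices, and that every complete multipartite graph with at least $C(\log n)^2$ parts is polytopal. Finally, Section~\ref{subsec:range} gives the polytopality threshold and the polytopality range of random graphs, both up to logarithmic factors.

\section{Non-polytopality of graphs}\label{sec:non}

\begin{definition}
A graph is \defn{$d$-polytopal} (resp.~\defn{simplicially $d$-polytopal}) when some $d$-polytope (resp.~simplicial $d$-polytope) has it as its graph. We omit $d$ when the dimension is not prescribed.
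\end{definition}

A \defn{non-neighbor} of a vertex $v$ is a vertex distinct from $v$ and not adjacent to it. We write $\omega(G)$ for the clique number of~$G$, and $[s]$ for $\{1,\dots,s\}$. Logarithms are natural unless a base is indicated. The letters $c$ and $C$ denote positive absolute constants, which may change from one statement to another. In the random graph $G(n,p)$ each edge is present independently with probability $p=p(n)$, and \defn{with high probability} means with probability tending to~$1$ as $n\to\infty$.

\subsection{Necessary conditions}\label{subsec:necessary}

Blind and Blind~\cite{BB90} proved that a $d$-polytope without triangles has at least $2^d$ vertices. We need a rough analogue for larger simplices. See~\cite{DFGLZ26} for related recent work on unavoidable faces.

\begin{proposition}\label{prop:clique}
If $G$ is $d$-polytopal and has $n$ vertices, then $d\le\omega(G)\log n$.
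\end{proposition}

It follows from the next lemma. Here the intersection of an empty family of facets of $P$ is $P$ itself, and the only facet of a point is the empty set.

\begin{lemma}\label{lem:simplex}
Let $P$ be a polytope, $\phi$ an affine function, and $t\ge1$. Assume that every intersection of at most $t-1$ facets of $P$ contains a point where $\phi>0$. Then $P$ has a simplex face with $t$ vertices on which $\phi>0$.
\end{lemma}

\begin{proof}
We use induction on $t$, the case $t=1$ being clear. Let $t\ge2$, so that $\dim P\ge1$. Choose a vertex where $\phi>0$, a facet $Z$ not containing it, and an affine function $\ell$ vanishing on $Z$ and positive on $P\ssm Z$. Among the vertices outside $Z$ where $\phi>0$, let $w$ minimize $\ell/\phi$, and let $\alpha>0$ be the minimum. The function $\psi:=\alpha\phi-\ell$ vanishes at~$w$. By the choice of $w$, any vertex where $\psi>0$ lies in $Z$ and satisfies $\phi>0$.

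Realize the vertex figure $P/w$ as the section of $P$ by a hyperplane separating $w$ from the other vertices. Any family of at most $t-2$ facets through $w$ has a common point $x\in Z$ with $\phi(x)>0$. Then $\psi(x)>0$, so the segment $[w,x]$ meets $P/w$ in a point of these facets where $\psi>0$. By induction, $P$ has a face $F\ni w$ such that $F/w$ is a simplex with $t-1$ vertices on which $\psi>0$. Hence $\psi>0$ on $F\ssm\{w\}$, and all vertices of $F$ except $w$ lie in~$Z$. Thus $F$ is a pyramid with apex $w$, whose base is equivalent to $F/w$. It is the required simplex.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:clique}]
Let $P$ realize $G$ and let $\omega:=\omega(G)$. Consider a face $F$ of $P$ of positive dimension. It has no simplex face with $\omega+1$ vertices. By Lemma~\ref{lem:simplex} with $\phi=1$, some family of at most $\omega$ facets of $F$ has empty intersection, and one of them misses at least a fraction $1/\omega$ of the vertices of~$F$. Starting from $P$ and passing $d$ times to such a facet, we obtain $1\le n(1-1/\omega)^d\le ne^{-d/\omega}$.
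\end{proof}

Our second tool is a crude form of the bound of~\cite{GP86,Alo86a}.

\begin{proposition}\label{prop:count}
For $n\ge22$ and real $d\ge1$, at most $n^{3d^2n}$ graphs on the vertex set $[n]$ are graphs of polytopes of dimension at most~$d$.
\end{proposition}

\begin{proof}
By a consequence of Warren's Theorem~\cite{War68}, \cite[Section~5]{Alo95}, a list of $m$ real polynomials of degree at most $D$ in $N\le m$ variables takes at most $(8eDm/N)^N$ sign vectors in $\{-,0,+\}^m$. The graph of a $j$-polytope with $n$ labeled vertices in $\R^j$ is determined by the orientations of the $n^{j+1}$ ordered $(j+1)$-tuples of vertices. These are signs of polynomials of degree at most $j$ in $jn$ variables. This leaves at most $(8en^j)^{jn}\le n^{2j^2n}$ graphs, and we sum over $1\le j\le d$.
\end{proof}

For very sparse graphs we will use Euler's Formula instead.

\begin{proposition}\label{prop:cycles}
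If $d\ge3$, a $d$-polytopal graph with $n$ vertices and maximum degree $D$ contains at least $n/(8D)$ cycles of length at most~$6$.
\end{proposition}

\begin{proof}
Call a $2$-face \defn{short} if it has at most $6$ edges. Consider a $3$-polytope with $v$ vertices and $f$ facets, $f'$ of which are short. Euler's Formula gives $v<2f$ and $3f'+7(f-f')<6f$, so that $v<8f'$. Now each vertex of a $d$-polytope lies in a $3$-face. Moreover, each $2$-face $E$ lies in at most $D$ faces of dimension~$3$, since such a face is determined by $E$ and one more edge at a fixed vertex of~$E$. Summing $v<8f'$ over all $3$-faces gives the result.
\end{proof}

\subsection{Dense non-polytopal graphs}\label{subsec:densenon}

By Propositions~\ref{prop:clique} and~\ref{prop:count}, a large family of graphs with small clique number must have non-polytopal members.

\begin{theorem}\label{theo:sharp}
For large $n$, there is a non-polytopal graph on $n$ vertices in which each vertex has at most $13(n\log n)^{2/3}$ non-neighbors. There is also a graph on $n$ vertices which is not simplicially polytopal and in which each vertex has at most $13n^{2/3}$ non-neighbors.
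\end{theorem}

\begin{proof}
Let $D:=\lceil4(n\log n)^{2/3}\rceil$. Partition $[n]$ into $\lfloor n/D\rfloor$ parts of size at most $2D$. Choose two sets $X$ and $Y$ of $N:=\lceil n/3\rceil$ vertices such that no part meets both. From the complete graph, delete all edges inside the parts, and the union of any $D$ perfect matchings between $X$ and~$Y$. In the resulting graph, each vertex has fewer than $3D$ non-neighbors, and the clique number is at most $n/D$.

A given union comes from at most $D^{DN}$ tuples of matchings. For large $n$, the number of graphs obtained is therefore at least
\[
\frac{(N!)^D}{D^{DN}}\ge\Big(\frac{N}{eD}\Big)^{DN}\ge n^{Dn/15}.
\]
By Proposition~\ref{prop:clique}, any realization of one of them has dimension at most $d:=(n/D)\log n$. Since $3d^2<D/15$, Proposition~\ref{prop:count} shows that they are not all polytopal.

The dimension of a simplicial polytope is at most the clique number of its graph. The second claim thus follows in the same way with $D:=\lceil4n^{2/3}\rceil$ and $d:=n/D$.
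\end{proof}

Perles observed that any graph can be found as an induced subgraph in a $4$-polytopal graph (see~\cite{PPS12}). The same method bounds from below the number of additional vertices that this requires, in any dimension.

\begin{theorem}\label{theo:extra}
With high probability, $G(n,1/2)$ is not an induced subgraph of any polytopal graph with at most $n+\frac15\sqrt n\,(\log n)^{-3/2}$ vertices.
\end{theorem}

\begin{proof}
Let $m:=\lfloor\frac15\sqrt n\,(\log n)^{-3/2}\rfloor$. With high probability the clique number of $G(n,1/2)$ is at most $3\log n$. A polytope whose graph is obtained from it by adding at most $m$ vertices then has dimension at most
\[
d:=(m+3\log n)\log(n+m)=\big(\tfrac15+o(1)\big)\sqrt{n/\log n}.
\]
By Proposition~\ref{prop:count}, polytopes of these dimensions account for at most $\exp\big((\frac3{25}+o(1))n^2\big)$ graphs on $[n]$, which is $o\big(2^{\binom n2}\big)$.
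\end{proof}

\subsection{Random graphs}\label{subsec:randomnon}

Random graphs are non-polytopal unless they are very close to complete:

\begin{theorem}\label{theo:randomnon}
If $1-p\ge9n^{-1/3}(\log n)^{4/3}$, then with high probability $G(n,p)$ is not polytopal.
\end{theorem}

\begin{proof}
Assume first that $p\le n^{-9/10}$. With high probability, the maximum degree is at most $2n^{1/10}$ by Chernoff's inequality, and there are at most $n^{7/10}$ cycles of length at most $6$ by Markov's inequality. Proposition~\ref{prop:cycles} then excludes all dimensions $d\ge3$. Dimension $2$ requires exactly $n$ edges, which has probability $O(n^{-1/2})$ whatever $p$ is.

Assume now that $p\ge n^{-9/10}$, and let $q:=1-p$ and $\mu:=\min(p,q)$. The probability of a clique of size $t$ is at most $n^te^{-qt(t-1)/2}$, so with high probability the clique number is at most $3(\log n)/q$. In that case
\begin{equation}\label{eq:maxdim}
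\text{every realization has dimension at most } 3(\log n)^2/q.
\end{equation}
With high probability there are also at least $\mu n^2/3$ edges and at least $\mu n^2/3$ non-edges. Each particular graph with this property has probability at most $\mu^{\mu n^2/3}$. By Proposition~\ref{prop:count}, the probability that $G(n,p)$ has a realization of dimension at most $d$ is thus bounded by
\begin{equation}\label{eq:prob}
o(1)+\exp\big(3d^2n\log n-\tfrac13\mu\log(1/\mu)\,n^2\big).
\end{equation}
For $d=3(\log n)^2/q$, this tends to $0$ provided that $q^2\mu\log(1/\mu)\ge162(\log n)^5/n$. If $q\ge1/2$, this holds for large $n$ since $\mu\ge n^{-9/10}$. If $q\le1/2$, it holds because $q^3\log(1/q)$ is increasing on $(0,1/2]$, and is at least $\frac{729}{4}(\log n)^5/n$ at $q=9n^{-1/3}(\log n)^{4/3}$.
\end{proof}

\begin{remark}
With high probability, $G(n,1/2)$ has linear connectivity and logarithmic independence number, and each of its vertices lies in a~$K_5$. It therefore satisfies the conditions of Balinski, Klee and Barnette for dimension~$4$. In the terminology of~\cite{PPS12}, almost all graphs are non-polytopal for non-trivial reasons.
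\end{remark}

\section{Polytopality of dense graphs}\label{sec:dense}

We now state our main theorem. Its proof occupies Sections~\ref{subsec:cubes} to~\ref{subsec:coverings}.

\begin{theorem}\label{theo:main}
Let $G$ be a graph on $n\ge2$ vertices, each of which has at most $\Delta$ non-neighbors, where $1\le\Delta\le n$. Then $G$ is simplicially $d$-polytopal for every integer $d$ such that
\[
C\big(\sqrt\Delta+(\log n)^2\big)\log n\;\le\;d\;\le\;\frac{c\,n}{\Delta\log n}.
\]
\end{theorem}

For $\Delta=\gamma n^{2/3}(\log n)^{-4/3}$, the two ends of this interval are asymptotic to $C\sqrt\gamma\,(n\log n)^{1/3}$ and $(c/\gamma)(n\log n)^{1/3}$. Choosing a small constant $\gamma$, we obtain the counterpart of Theorem~\ref{theo:sharp}:

\begin{corollary}\label{coro:dirac}
For large $n$, every graph with $n$ vertices and minimum degree at least $n-cn^{2/3}(\log n)^{-4/3}$ is the graph of a simplicial polytope.\qed
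\end{corollary}

We will construct the polar of the desired polytope, so that the vertices of $G$ are represented by inequalities.

\begin{lemma}\label{lem:polar}
Let $G=(V,E)$ have minimum degree at least~$2$, and let $(y_v)_{v\in V}$ be affine functions on $\R^d$ such that $Q:=\{x\in\R^d\mid y_v(x)\ge0\text{ for all }v\in V\}$ is bounded. Assume that for any distinct $u,v\in V$:
\begin{enumerate}[(i)]
\item if $uv\in E$, there is a point of $Q$ where $y_u$ and $y_v$ vanish and all the other functions are positive;
\item if $uv\notin E$, there is no point of $Q$ where both $y_u$ and $y_v$ vanish.
\end{enumerate}
Then $G$ is simplicially $d$-polytopal.
\end{lemma}

\begin{proof}
Averaging the points given by~(i) for two edges at $v$ yields a point of $Q$ where only $y_v$ vanishes. Averaging again yields a point where all functions are positive. Take it as the origin, and rescale so that $y_v(x)=1-\langle p_v,x\rangle$. The points $p_v$ are distinct. Since $Q$ is bounded, $P:=\conv\{p_v\mid v\in V\}$ contains the origin in its interior, and its proper faces are the sets $\conv\{p_v\mid y_v(x)=0\}$ for $x\in Q$.

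By~(i), for each edge $uv$ some hyperplane through $p_u$ and $p_v$ leaves all the other points strictly on one side. By~(ii), for each non-edge $uv$ the midpoint of $[p_u,p_v]$ is interior to~$P$. These two properties imply that $G$ is the graph of $P$, and they survive a small perturbation of the points. A generic perturbation makes $P$ simplicial.
\end{proof}

\subsection{Deformed cubes}\label{subsec:cubes}

Each inequality has to encode up to $\Delta$ non-neighbors with only about $\sqrt\Delta$ coefficients. The following proposition makes this possible.

\begin{proposition}\label{prop:memory}
For every $s\ge1$, there are a $(4s-3)$-polytope $M_s$ with at most $6s$ facets, and affine functions $f_h$ for $h\in[s]^2$ and $g_S$ for $S\subseteq[s]^2$, such that:
\begin{enumerate}[(i)]
\item if $h\in S$, there is a point of $M_s$ where $f_h=g_S=0$ and where all the functions $f_{h'}$ and $g_{S'}$ are non-negative;
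\item if $h\notin S$, then $f_h+g_S>0$ on $M_s$.
\end{enumerate}
\end{proposition}

We start from a cube all of whose vertices survive a projection to the plane. Such cubes are due to Goldfarb~\cite{Gol83}, see also~\cite{AZ99,JZ00}. For completeness we work out a convenient version. For $\xi\in\R^s$, set $\xi_{s+1}:=0$ and
\[
b_j^\pm(\xi):=1-\xi_{j+1}\pm2\xi_j\quad(j\in[s]),\qquad X(\xi):=\xi_1,\qquad Y(\xi):=\sum_{j=1}^{s-1}4^{-j}\xi_{j+1}.
\]
Let $\Gamma_s\subset\R^s$ be defined by the $2s$ inequalities $b_j^\pm\ge0$. Descending induction on $j$ shows that $|\xi_j|<1$ on $\Gamma_s$. Hence $|X|<1$, $|Y|<1$ and $b_j^++b_j^->0$ on $\Gamma_s$. The same induction shows that for each $\sigma\in\{+,-\}^s$, the unique solution $\xi^\sigma$ of the equations $b_j^{\sigma_j}=0$, $j\in[s]$, lies in~$\Gamma_s$.

\begin{lemma}\label{lem:cube}
For each $\sigma\in\{+,-\}^s$, there are $\alpha_\sigma,\beta_\sigma\in\R$ such that $\alpha_\sigma+\beta_\sigma X-Y$ vanishes at $\xi^\sigma$ and is positive on $\Gamma_s\ssm\{\xi^\sigma\}$.
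\end{lemma}

\begin{proof}
Define $\gamma_s:=4^{-s}$ and $\gamma_j:=4^{-j}+2\sigma_{j+1}\gamma_{j+1}$ for $j<s$. By descending induction, $0<\gamma_j<2\cdot4^{-j}$. The function $\sum_j\gamma_jb_j^{\sigma_j}$ therefore vanishes at $\xi^\sigma$ and is positive elsewhere on~$\Gamma_s$. It has the required form, since for $1\le j<s$ its coefficient of $\xi_{j+1}$ is $-\gamma_j+2\sigma_{j+1}\gamma_{j+1}=-4^{-j}$.
\end{proof}

Thus, two real coefficients store $s$ bits, which can be read on the facets of~$\Gamma_s$. We now let $s$ such pairs of coefficients share one cube. This is similar in spirit to the ``bit extraction'' used to build neural networks of quadratic VC-dimension~\cite{KS97}.

\begin{proof}[Proof of Proposition~\ref{prop:memory}]
Let $M_s$ be the set of points $(\xi,\lambda,x,y)\in(\R^s)^4$ with
\begin{gather*}
\xi\in\Gamma_s,\qquad |x_i|\le\lambda_i\ \text{ and }\ |y_i|\le\lambda_i\quad\text{for all }i\in[s],\\
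\sum_i\lambda_i=1,\qquad\sum_ix_i=X(\xi),\qquad\sum_iy_i=Y(\xi).
\end{gather*}
It is bounded, and is defined by three independent equations and $6s$ inequalities. The latter are all strict at $\xi=x=y=0$, $\lambda=(1/s,\dots,1/s)$, so $\dim M_s=4s-3$. On the face $F_i:=M_s\cap\{\lambda_i=1\}$ we have $x_i=X(\xi)$, $y_i=Y(\xi)$, and $\lambda_{i'}=x_{i'}=y_{i'}=0$ for $i'\ne i$. Since $|X|,|Y|<1$, the coordinate $\xi$ identifies $F_i$ with~$\Gamma_s$.

For $h=(i,j)$, let $f_h:=\Lambda\big(1-\lambda_i+b_j^+(\xi)\big)$, with $\Lambda>0$ chosen below. This function is non-negative on $M_s$, and vanishes exactly on the face $F_h:=F_i\cap\{b_j^+=0\}$. For $S\subseteq[s]^2$, let $\sigma(i)\in\{+,-\}^s$ have a $+$ in position $j$ if and only if $(i,j)\in S$, and let
\[
g_S:=\sum_{i\in[s]}\big(\alpha_{\sigma(i)}\lambda_i+\beta_{\sigma(i)}x_i-y_i\big).
\]
By Lemma~\ref{lem:cube}, $g_S$ is non-negative on each $F_i$, and its only zero on $F_i$ is at $\xi=\xi^{\sigma(i)}$. This zero lies in $F_{(i,j)}$ if and only if $(i,j)\in S$. This proves~(i). It also proves that $g_S>0$ on $F_h$ when $h\notin S$. For $\Lambda$ large enough, $f_h+g_S$ is then positive at all vertices of $M_s$ for all such pairs $(h,S)$, which gives~(ii).
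\end{proof}

\subsection{Bipartite graphs}\label{subsec:bipartite}

Our bipartite graphs come with a partition of their vertices into side~$0$ and side~$1$. Isolated vertices and empty sides are allowed.

\begin{definition}
Let $s$ be a positive integer. A bipartite graph has \defn{width at most~$s$} if, in each connected component, the vertices of side~$0$ have at most $s^2$ different neighborhoods.
\end{definition}

For example, complete bipartite graphs have width~$1$.

\begin{lemma}\label{lem:block}
Let $H$ be a bipartite graph of width at most $s$, on a set $U$ of at most $2^L$ vertices. There are affine functions $(\phi_v)_{v\in U}$ on the polytope $R_H:=M_s\times[0,1]^{3L}$ such that, for any distinct $u,v\in U$:
\begin{enumerate}[(i)]
\item if $uv$ is an edge of $H$, there is a point of $R_H$ where $\phi_u$ and $\phi_v$ vanish and all the other functions are positive;
\item if $uv$ is not an edge of $H$, then $\phi_u+\phi_v>0$ on $R_H$.
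\end{enumerate}
\end{lemma}

\begin{proof}
By the definition of width, we can attach a label $h(u)\in[s]^2$ to each vertex $u$ of side~$0$, and a set $S(v)\subseteq[s]^2$ to each vertex $v$ of side~$1$, so that $uv$ is an edge if and only if $u$ and $v$ lie in the same component and $h(u)\in S(v)$. Give distinct codes $\nu(v)\in\{0,1\}^L$ to the vertices. Give also distinct codes in $\{0,1\}^L$ to the components, and let $\kappa(v)$ be the code of the component of~$v$. For $\nu\in\{0,1\}^L$, the distance $\|z-\nu\|_1$ is an affine function of $z\in[0,1]^L$. With coordinates $(z^0,z^1,z^2)$ on $([0,1]^L)^3$, define
\[
\phi_v:=\begin{cases}
f_{h(v)}+\Lambda\big(\|z^0-\nu(v)\|_1+\|z^2-\kappa(v)\|_1\big)&\text{if $v$ is on side $0$,}\\
g_{S(v)}+\Lambda\big(\|z^1-\nu(v)\|_1+\|z^2-\kappa(v)\|_1\big)&\text{if $v$ is on side $1$,}
\end{cases}
\]
where $\Lambda$ is more than twice the maximum of all $|f_h|$ and $|g_S|$ on~$M_s$.

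Let $uv$ be an edge, with $u$ on side~$0$. Take the point of $M_s$ given by Proposition~\ref{prop:memory}(i) for $h(u)\in S(v)$, together with $(z^0,z^1,z^2)=(\nu(u),\nu(v),\kappa(u))$. There $\phi_u=\phi_v=0$, while all the other functions are at least~$\Lambda$.

Let $uv$ be a non-edge. If $u$ and $v$ are on the same side or in different components, the distance terms contribute at least $\Lambda$ to $\phi_u+\phi_v$ by the triangle inequality, so this sum is positive. Otherwise, it is positive by Proposition~\ref{prop:memory}(ii).
\end{proof}

\subsection{Joins of polytopes}\label{subsec:joins}

Lemma~\ref{lem:block} resembles Lemma~\ref{lem:polar}, but it only controls the functions inside~$R_H$. The facet inequalities of $R_H$ must also be provided by vertices of the graph, which we call guards. The difficulty is that the guards have their own prescribed non-neighbors. We solve it by assigning several guards to each facet, and by letting each of them be responsible only for a part of the facet that its non-neighbors do not reach.

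\begin{proposition}\label{prop:join}
Let $G=(V,E)$ be a graph with $n$ vertices and minimum degree at least~$2$, and let $L:=\lceil\log_2n\rceil$. Let $W$ be a clique of $G$, whose vertices are called \defn{guards}, partitioned into sets called \defn{rows}. Let $H_1,\dots,H_r$ be bipartite subgraphs of $G$, where $H_i$ has vertex set $U_i$ and width at most~$s_i$. Assume that:
\begin{enumerate}[(a)]
\item every edge of $G$ belongs to some $H_i$;
\item every $U_i$ contains a whole row;
\item every guard in $U_i$ is adjacent in $G$ to all the other vertices of $U_i$.
\end{enumerate}
If the integer $d$ is at least $\sum_i(12s_i+9L)$ and each row has at least $3(d+1)$ guards, then $G$ is simplicially $d$-polytopal.
\end{proposition}

\begin{proof}
We build functions $y_v$ as in Lemma~\ref{lem:polar}, in five steps.

\svs\noindent\emph{An auxiliary polytope.}
Take three copies of each polytope $R_{H_i}$ of Lemma~\ref{lem:block}. Their join, that is, their convex hull in independent affine subspaces, has dimension $3\sum_i(4s_i+3L-2)-1\le d$. Join it with single points until it becomes a $d$-polytope $R\subset\R^d$. We call these copies and these points the \defn{factors} of~$R$. An affine function on $\R^d$ can be prescribed independently on each factor, and it is positive on $R$ as soon as it is positive on each factor.

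Each facet of $R$ is obtained by replacing one factor by one of its facets, and thus contains all factors but one. Each factor $T$ has at most $3(\dim T+1)$ facets, because $6s_i+6L\le3(4s_i+3L-2)$. So $R$ has at most $3(d+1)$ facets. Let $\mathcal A$ be a set of affine functions, one for each facet, such that $R=\{a\ge0\text{ for all }a\in\mathcal A\}$. Assign to each guard $w$ a function $a_w\in\mathcal A$, in such a way that every function of $\mathcal A$ is used in every row.

\svs\noindent\emph{The inequalities.}
Say that the vertices of $U_i$ are \defn{active} on the copies of $R_{H_i}$, and that the guards are active on the factors which are points. For each $v\in V$ we define an affine function $\phi_v$ on $\R^d$, factor by factor. On a copy of $R_{H_i}$ where $v$ is active, it is the function of Lemma~\ref{lem:block}. On a point where $v$ is active, it is~$0$. Let $K\ge1$ bound the absolute values of all these functions on the corresponding factors, and let $K':=(n+2)K$. On the factors where $v$ is not active, set $\phi_v:=K'$. For $\eps>0$, define
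\[
y_v:=\phi_v\quad\text{for }v\in V\ssm W,\qquad y_w:=a_w+\eps\phi_w\quad\text{for }w\in W,
\]
and let $Q_\eps$ be the set where all these functions are non-negative.

\svs\noindent\emph{The guards keep $Q_\eps$ close to $R$.}
We claim that
\begin{equation}\label{eq:stable}
\text{an affine function which is positive on $R$ is positive on $Q_\eps$ for all small $\eps$.}
\end{equation}
Indeed, let $\psi$ be such a function, and let $0<\eta<\min_R\psi$. By Farkas' Lemma, the affine functions which are non-negative on $R$ form the cone generated by~$\mathcal A$, and $\psi-\eta$ lies in its interior. It remains in the cone when the generators are slightly perturbed. For small $\eps$ it is therefore a non-negative combination of the functions $y_w$, $w\in W$, and so $\psi\ge\eta$ on $Q_\eps$. This proves the claim.

Applying~\eqref{eq:stable} to the inequalities of a large box, we see that $Q_\eps$ is bounded. We apply it to finitely many more functions below, and we fix $\eps$ small enough for all of them.

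\svs\noindent\emph{Edges.}
Let $uv\in E$. By~(a), it is an edge of some $H_i$. If $u$ is a guard, then $a_u$ vanishes on all factors but one, and similarly for~$v$. Hence $a_w$ vanishes for all $w\in\{u,v\}\cap W$ on one of the three copies of $R_{H_i}$. In this copy, take the point given by Lemma~\ref{lem:block}(i). At this point $y_u=y_v=0$. For any other vertex $w$, active or not, we have $\phi_w>0$. As the functions of $\mathcal A$ are non-negative on $R$, we also have $y_w>0$. This is condition~(i) of Lemma~\ref{lem:polar}.

\svs\noindent\emph{Non-edges.}
Let $u$ and $v$ be distinct and non-adjacent in $G$. Since $W$ is a clique, we may assume that $u\notin W$. On any factor where one of the two is not active, we have
\begin{equation}\label{eq:inactive}
\phi_u+\phi_v\ge K'-K>0.
\end{equation}

Suppose first that $v\notin W$. A factor where both $u$ and $v$ are active is a copy of some $R_{H_i}$, and there $\phi_u+\phi_v>0$ by Lemma~\ref{lem:block}(ii). Thus $y_u+y_v$ is positive on $R$, and on $Q_\eps$ by~\eqref{eq:stable}.

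Suppose now that $v\in W$. By~(c), the vertices $u$ and $v$ are never both active, so~\eqref{eq:inactive} holds on all of~$R$. Let $\bar\phi$ be the average of the functions $\phi_w$ over all guards $w$ with $a_w=a_v$. On each factor all these functions are at most $K'$, and by~(b) one of them is at most~$K$. Therefore
\[
\bar\phi\;\le\;K'-\frac{K'-K}{n}\;<\;K'-K\;\le\;\phi_u+\phi_v\qquad\text{on }R.
\]
By~\eqref{eq:stable}, the inequality $\bar\phi<\phi_u+\phi_v$ also holds on $Q_\eps$. Moreover $a_v+\eps\bar\phi$ is an average of functions $y_w$, so it is non-negative on $Q_\eps$. It follows that
\[
\eps y_u+y_v=(a_v+\eps\bar\phi)+\eps(\phi_u+\phi_v-\bar\phi)>0\qquad\text{on }Q_\eps.
\]
In both cases condition~(ii) of Lemma~\ref{lem:polar} holds, and the proposition follows.
\end{proof}

\subsection{Coverings of dense graphs}\label{subsec:coverings}

It remains to find the guards and the bipartite subgraphs. Both are chosen at random, much as in Alon's covering of dense graphs by cliques~\cite{Alo86b}.

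\begin{lemma}\label{lem:guards}
Let $G$ be as in Theorem~\ref{theo:main} and let $k:=\lceil\log_2(8n^2)\rceil$. Then $G$ has a clique $W$ of size at least $n/(4\Delta)$ such that every vertex of $G$ has fewer than $k$ non-neighbors in~$W$.
\end{lemma}

\begin{proof}
Select each vertex independently with probability $1/(2\Delta)$. Let $N_1$ be the number of selected vertices, and $N_2$ the number of non-edges between them. Let $N_3$ be $1$ if some vertex has at least $k$ selected non-neighbors, and $0$ otherwise. Then
\[
\mathbb EN_1=\frac n{2\Delta},\qquad\mathbb EN_2\le\frac n{8\Delta},\qquad\mathbb EN_3\le n\Delta^k(2\Delta)^{-k}\le\frac1{8n}.
\]
Since $\Delta\le n$, some outcome satisfies $N_1-N_2-nN_3\ge n/(4\Delta)$, which forces $N_3=0$. We obtain $W$ by discarding one endpoint of each selected non-edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Take $k$ and $W$ from Lemma~\ref{lem:guards}. If $c$ is small enough, the upper bound on $d$ gives $|W|\ge12k(d+1)$. In particular $G$ has minimum degree at least $|W|-k\ge2$. Partition $W$ into $4k$ rows of at least $3(d+1)$ guards each. Call the vertices outside $W$ \defn{ordinary}. For $B\subseteq W$, let $N(B)$ be the set of ordinary vertices adjacent to all of~$B$. If $B$ contains a row, then the set $B\cup N(B)$ satisfies conditions (b) and~(c) of Proposition~\ref{prop:join}, and so does $W$ itself. Observe also that any two ordinary vertices both lie in $N(B)$ for at least half of the rows~$B$. We cover the three types of edges separately.

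\begin{enumerate}[(1)]
\item \emph{Edges between ordinary vertices.} Let $s:=\lceil\sqrt{2\Delta}\,\rceil$. Choose, uniformly and independently, a row $B$, and for each ordinary vertex a side in $\{0,1\}$ and a label in $[s]^2$. Define a bipartite graph on $B\cup N(B)$ as follows. The guards are isolated. A vertex $u\in N(B)$ of side~$0$ is joined to a vertex $v\in N(B)$ of side~$1$ when no ordinary non-neighbor of $v$ has the label of~$u$. In that case $u$ itself is adjacent to $v$ in $G$, so we obtain a subgraph of~$G$. It has width at most $s$, since the neighborhood of $u$ only depends on its label.

A given edge between ordinary vertices belongs to this subgraph with probability at least $\frac12\cdot\frac14\cdot(1-\Delta/s^2)\ge\frac1{16}$. After $\lceil32\log n\rceil$ independent trials, the expected number of uncovered edges is at most $\binom n2n^{-2}<1$. Hence this many subgraphs suffice.

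\item \emph{Edges between a guard and an ordinary vertex.} Let $B$ be the union of a uniformly chosen row and of an independent random sample of $W$, in which each guard is included independently with probability $1/(2k)$. Consider the complete bipartite graph between $B$ and $N(B)$. It contains a given edge $wv$, with $w\in W$, as soon as $w$ is sampled and both the row and the sample avoid the non-neighbors of~$v$. This has probability at least $\frac1{2k}\cdot\frac12\cdot\frac12$. As before, $\lceil16k\log n\rceil$ such graphs, all of width~$1$, suffice.

\item \emph{Edges between guards.} Give the guards distinct codes in $\{0,1\}^L$, where $L=\lceil\log_2n\rceil$. Each coordinate splits $W$ into two sides, and the $L$ resulting complete bipartite graphs cover all edges in~$W$.
\end{enumerate}
These subgraphs satisfy (a), (b) and~(c), and
\[
\sum_i(12s_i+9L)=O\big((\sqrt\Delta+L)\log n+kL\log n+L^2\big)=O\big(\sqrt\Delta\log n+(\log n)^3\big).
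\]
If $C$ is large enough this is at most $d$, and Proposition~\ref{prop:join} applies.
\end{proof}

\begin{example}[Complements of bounded degree graphs]
Fix $\Delta$. The complement of any graph with $n$ vertices and maximum degree $\Delta$ is simplicially $d$-polytopal for all $d$ from $O((\log n)^3)$ to $\Omega(n/\log n)$. For instance, only finitely many cubic graphs have a non-polytopal complement.
\end{example}

\subsection{Universal vertices and multipartite graphs}\label{subsec:universal}

Proposition~\ref{prop:join} also applies to graphs of much smaller minimum degree. Let $G\vee K_m$ denote the graph obtained from $G$ by adding $m$ \defn{universal} vertices, adjacent to each other and to all vertices of~$G$. By Theorem~\ref{theo:extra}, the following quantitative form of Perles' observation, in which the dimension is left free, is optimal up to a factor $O((\log n)^{3/2})$.

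\begin{theorem}\label{theo:universal}
For every graph $G$ on $n\ge1$ vertices and every $m\ge C\sqrt n$, the graph $G\vee K_m$ is simplicially polytopal.
\end{theorem}

\begin{proof}
Let the $m$ universal vertices be the guards, and let them form a single row~$W$. Any vertex set containing $W$ satisfies conditions (b) and~(c) of Proposition~\ref{prop:join}. Identify the vertices of $G$ with distinct words in $\{0,1\}^\ell$, where $\ell:=\lceil\log_2n\rceil$. For $i\in[\ell]$, let $H_i$ consist of all vertices of $G\vee K_m$, and of those edges of $G$ whose endpoints first differ in position~$i$. The $i$th letter gives the side of a vertex of~$G$, and the guards are isolated. Words in the same component of $H_i$ agree in their first $i-1$ letters, so $H_i$ has width at most $\lceil2^{(\ell-i)/2}\rceil$. These widths sum to $O(\sqrt n)$.

With $L:=\lceil\log_2(n+m)\rceil$, the remaining edges are covered by the complete bipartite graph between $W$ and $G$, and by $L$ complete bipartite graphs on~$W$. Altogether, $d:=\sum_i(12s_i+9L)=O(\sqrt n+L^2)$. If $C$ is large enough then $m\ge3(d+1)$, and Proposition~\ref{prop:join} applies.
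\end{proof}

Together with Theorem~\ref{theo:randomnon} for $p=1/2$, this shows that polytopal graphs are rare, although on a logarithmic scale they are as numerous as all graphs:

\begin{corollary}
The number of polytopal graphs on the vertex set $[n]$ is $o\big(2^{\binom n2}\big)$, and is at least $2^{\binom n2-O(n^{3/2})}$.\qed
\end{corollary}

Bayer~\cite{Bay17} asks which complete multipartite graphs with a part of size at least~$3$ are polytopal. Complete bipartite graphs with both parts of size at least $3$ are not~\cite{Bar67}. With $r$ parts and $r$ large, however, the sizes can be chosen freely up to $e^{c\sqrt r}$:

\begin{theorem}\label{theo:multipartite}
Every complete multipartite graph with $n\ge2$ vertices and at least $C(\log n)^2$ parts is simplicially polytopal.
\end{theorem}

\begin{proof}
Let $W$ consist of one vertex from each part, and follow the proof of Theorem~\ref{theo:main} with $k=2$, using eight rows of sizes as equal as possible. Keep the subgraphs of types (2) and~(3), and replace those of type~(1) as follows. Give the parts distinct codes in $\{0,1\}^L$. For each row $B$ and each coordinate, split $B\cup N(B)$ according to this coordinate of the code of the part, and take the complete bipartite graph between the two sides. These $8L$ subgraphs cover all edges between ordinary vertices. In total we use $O(\log n)$ subgraphs of width~$1$, so we can take $d=O((\log n)^2)$. For large $C$, each row has at least $3(d+1)$ guards.
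\end{proof}

\subsection{Polytopality range of random graphs}\label{subsec:range}

We conclude by putting the two parts of the paper together for random graphs.

\begin{theorem}\label{theo:random}
Let $q:=1-p$. With high probability:
\begin{enumerate}[(i)]
\item if $q\ge9n^{-1/3}(\log n)^{4/3}$, then $G(n,p)$ is not polytopal;
\item if $q\le cn^{-1/3}(\log n)^{-4/3}$, then $G(n,p)$ is simplicially polytopal;
\item if $(\log n)^4/n\le q\le n^{-1/3}$, then the polytopality range $\mathcal R$ of $G(n,p)$ satisfies
\[
\mathbb Z\cap\Big[C\sqrt{qn}\,\log n,\ \frac c{q\log n}\Big]\;\subseteq\;\mathcal R\;\subseteq\;\Big[\frac{\sqrt{qn}}6,\ \frac{3(\log n)^2}q\Big].
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part~(i) is Theorem~\ref{theo:randomnon}. By Chernoff's inequality, with high probability every vertex has at most $2\max(qn,(\log n)^4)$ non-neighbors. Part~(ii) and the first inclusion of~(iii) thus follow from Corollary~\ref{coro:dirac} and Theorem~\ref{theo:main}. In the second inclusion, the upper bound is~\eqref{eq:maxdim}. For the lower bound, apply~\eqref{eq:prob} with $\mu=q$ and $d=\sqrt{qn}/6$. As $\log(1/q)\ge\frac13\log n$, the exponent is at most $(\frac1{12}-\frac19)qn^2\log n$, which tends to~$-\infty$.
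\end{proof}

Part~(iii) explains the exponents in this paper. Up to logarithmic factors, a typical graph with $\Delta$ non-neighbors per vertex needs dimension $\sqrt\Delta$ to encode its non-edges, while its cliques only allow dimension $n/\Delta$. All dimensions in between occur, and the interval becomes empty at $\Delta=n^{2/3}$. Our two bounds on $\Delta^*(n)$ still differ by a factor $(\log n)^2$, so the exact order remains open.

\begin{question}
Is there a constant $c>0$ such that every graph with $n$ vertices and minimum degree at least $n-cn^{2/3}$ is simplicially polytopal?
\end{question}

By Theorem~\ref{theo:sharp}, a positive answer would be optimal up to the value of~$c$.

\end{document}
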